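\documentclass[11pt,reqno]{amsart}
\usepackage{euscript,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{thmA}{Theorem \ref{thm:main}}
\newtheorem*{thmB}{Theorem \ref{thm:cont}}
\newtheorem*{thmC}{Theorems \ref{thm:rot} and \ref{thm:ent}}

\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\Rot}{Rot}
\DeclareMathOperator{\rv}{rv}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inn}{int}
\newcommand{\htop}{h_{\rm top}(f)}
\newcommand{\cM}{\EuScript{M}}
\newcommand{\cH}{\EuScript{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bQ}{\mathbb{Q}}
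\newcommand{\bN}{\mathbb{N}}
\newcommand{\one}{\mathbf{1}}

\title[Computability of rotation sets and their entropies]
{A short proof of the computability of rotation sets and their entropies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f:X\to X$ be a transitive subshift of finite type and let
$\Phi:X\to\bR^m$ be a computable potential. Burr, Schmoll and Wolf proved that
the rotation set $\Rot(\Phi)$ is computable and that the localized entropy
$\cH$ is computable in its interior. We give a short proof of this theorem.
Both objects are obtained from the pressure function by minimizing over a
sphere or a ball, and the pressure is obtained by maximizing an explicit
function over a rational polytope. Transitivity is not needed. The argument
also proves their general computability criterion for $\cH$ and their
continuity theorem, under weaker hypotheses. Finally, we give an elementary
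version of their example of discontinuity at the boundary.
\end{abstract}

\keywords{Generalized rotation sets, localized entropy, pressure, convex
duality, computability}
\subjclass[2020]{Primary 37D35, 37E45, 03D78; Secondary 37B10}
\maketitle

\section{Introduction}

\subsection{Motivation}
Suppose that we follow $m$ observables along the orbits of a dynamical system.
The rotation set records the mean values that they can take together, and the
localized entropy measures how much dynamics is compatible with each value.
Both are defined through the set of all invariant measures, which is usually
infinite-dimensional. A computer sees only finitely many approximate values of
the observables. It is therefore not clear that it can determine either object
with a guaranteed error.

Rotation sets of this kind generalize those of torus maps \cite{MZ}. Their
geometry and entropy are studied in \cite{Je,KW,Z}, and the localized entropy
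is also the entropy spectrum of multifractal analysis, see, e.g.,
\cite{Cl,FFW,FH}. On the computational side, there are results on the pressure
of shift spaces \cite{BDWY,Sp}, on equilibrium states \cite{BHLS}, and on
zero-temperature invariants and maximal ergodic averages \cite{BW,GH}.

Burr, Schmoll and Wolf \cite{BSW} proved that, for transitive subshifts of
finite type, the rotation set is computable and the localized entropy is
computable in its interior. They approximate the rotation set by periodic
orbits. They then trap the entropy between monotone sequences of local maxima
and minima for approximating potentials, locate these extrema among
equilibrium states, and compute the equilibrium states from Perron--Frobenius
eigenvectors. In this paper, we replace these steps by three
finite-dimensional optimization problems.

\subsection{Background material from dynamical systems}\label{sec:notation}
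Let $f:X\to X$ be a continuous map on a nonempty compact metric space. We
write $\cM$ for the set of invariant Borel probability measures and $h_\mu(f)$
for the entropy of $\mu\in\cM$. As in \cite{BSW}, the topological entropy
$\htop=\sup_{\mu\in\cM}h_\mu(f)$ is always assumed to be finite.

Let $\Phi\in C(X,\bR^m)$. The \emph{rotation vector} of $\mu\in\cM$ is
$\rv(\mu)=\int\Phi\,d\mu$. The \emph{rotation set}
\[
\Rot(\Phi)=\{\rv(\mu):\mu\in\cM\}
\]
is nonempty, compact and convex. The \emph{localized entropy} at
$w\in\Rot(\Phi)$ and the \emph{pressure function} at $v\in\bR^m$ are
\[
\cH(w)=\sup\{h_\mu(f):\rv(\mu)=w\},\qquad
P(v)=\sup_{\mu\in\cM}\bigl(h_\mu(f)+v\cdot\rv(\mu)\bigr).
\]
A measure attaining the last supremum is an \emph{equilibrium state} of
$v\cdot\Phi$. By the variational principle, $P(v)$ is the topological pressure
of $v\cdot\Phi$, but we use only the displayed definition. Note that
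$P(0)=\htop$. We add the subscript $\Phi$ when several potentials are involved.

\subsection{Statement of the results}
Our goal is the following theorem. For transitive subshifts it is the main
result of \cite{BSW}, namely Theorems 5.8 and 6.5 there.

\begin{thmA}
Let $f:X\to X$ be a subshift of finite type and let $\Phi:X\to\bR^m$ be
computable. Then $\Rot(\Phi)$ is computable, and $\cH$ is computable on
$\inn\Rot(\Phi)$.
\end{thmA}

The proof rests on two formulas that hold for every system. If $\rho(w)$ is
the signed distance from $w$ to $\partial\Rot(\Phi)$, positive inside, then
\[
\rho(w)=\min_{\|u\|=1}\Bigl(\lim_{t\to\infty}\frac{P(tu)}{t}-u\cdot w\Bigr),
\]
and the limit converges with error at most $\htop/t$. If $\rho(w)>0$, then
\[
\cH(w)=\min_{\|v\|\le R}\bigl(P(v)-v\cdot w\bigr)
\qquad\text{for every }R\ge\htop/\rho(w).
\]
The first formula determines the rotation set and also supplies the radius $R$
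for the second. This gives a general criterion.

\begin{thmC}
If $P$ is computable, then $\Rot(\Phi)$ is computable, and $\cH$ is computable
on $\inn\Rot(\Phi)$.
\end{thmC}

The criterion of \cite[Theorem 4.10]{BSW} is a special case, see Corollary
\ref{cor:BSW}. For a subshift of finite type, we compute $P$ by maximizing
over the possible distributions of words of a fixed length. The two formulas
also yield the continuity theorem \cite[Theorem 4.5]{BSW}, without its
assumption that $\mu\mapsto h_\mu(f)$ is upper semi-continuous.

\begin{thmB}
The function $(\Phi,w)\mapsto\cH_\Phi(w)$ is locally Lipschitz on the set of
pairs with $w\in\inn\Rot(\Phi)$.
\end{thmB}

Continuity can fail at the boundary \cite[Theorem 7.3]{BSW}, even for a fixed
potential \cite{Wo}. In Theorem \ref{thm:boundary}, we obtain the conclusions
of \cite[Theorem 7.3]{BSW} from a simpler example.

The ingredients of our proof are classical, and the contribution lies in
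combining them. The Legendre duality between $\cH$ and $P$ is a standard tool,
see, e.g., \cite{Cl,FH,Je}. The bound on $R$ appears, with an extra factor $2$
and for equilibrium states, in \cite[Proposition 4.8]{BSW}. The limit of
$P(tu)/t$ is the usual zero-temperature limit. Spandl \cite{Sp} established
computability of the pressure for shifts of finite type and sofic shifts, see
also \cite{BDWY}. The polytope of word distributions and the Markov extension
are well known, see, e.g., \cite{CGHU}. None of these results is assumed
below. We rely only on textbook facts about entropy, convexity and computable
functions, which are stated where they are used.

\subsection{Outline of paper}
Section \ref{sec:prelim} collects the background on computability and
convexity. Sections \ref{sec:rot} and \ref{sec:ent} compute the rotation set
and the localized entropy from $P$. Section \ref{sec:shift} computes $P$ for
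subshifts of finite type, which completes the proof of Theorem
\ref{thm:main}. Section \ref{sec:boundary} contains the example and is not
needed for the other results.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basics from computability theory}
We work with the usual notions of computable analysis \cite{We}.

\begin{definition}
An \emph{oracle} for $w\in\bR^m$ returns, on input $n$, a rational vector
within $2^{-n}$ of $w$. A function $G$ on a set $S\subset\bR^m$ is
\emph{computable} if one Turing machine, given $n$ and any oracle for any
$w\in S$, returns a rational approximation of $G(w)$ with error less than
$2^{-n}$. A nonempty compact set $K\subset\bR^m$ is \emph{computable} if a
Turing machine, given $n$, returns a finite subset of $\bQ^m$ at Hausdorff
distance less than $2^{-n}$ from $K$.
\end{definition}

Replacing the finitely many points by small closed balls gives the equivalent
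definition of a computable set used in \cite{BSW}. We need the standard fact
that extreme values are computable, see \cite[Sections 5.2 and 6.2]{We}.

\begin{fact}\label{fact:min}
Let $K\subset\bR^l$ be a closed ball or a sphere with center $0$ and integer
radius, or a nonempty polytope given by linear equations and inequalities with
rational coefficients. If $G:K\times\bR^m\to\bR$ is computable, then so are
$y\mapsto\min_K G(\cdot,y)$ and $y\mapsto\max_K G(\cdot,y)$. The algorithm may
take the description of $K$ and a program for $G$ as part of its input.
\end{fact}

In our three applications, $G$ has an explicit modulus of continuity, so it is
enough to evaluate $G$ on a fine finite net in $K$. For a polytope, one finds
the vertices by linear algebra over $\bQ$ and takes their convex combinations
with a large common denominator.

\subsection{Basics from convex analysis}
The \emph{support function} of a nonempty compact convex set $K\subset\bR^m$
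is $v\mapsto\max_{y\in K}v\cdot y$. We use two forms of the separation
theorem, see \cite[Corollary 13.1.1 and Theorem 23.4]{Ro}.

\begin{fact}\label{fact:convex}
Let $K,L\subset\bR^m$ be nonempty, compact and convex.
\begin{enumerate}
\item[(i)] We have $K\subset L$ if and only if the support function of $K$ is
at most that of $L$ at every unit vector.
\item[(ii)] If $H:K\to\bR$ is concave and $w\in\inn K$, then there is
$v\in\bR^m$ such that $H(y)+v\cdot y\le H(w)+v\cdot w$ for all $y\in K$.
\end{enumerate}
\end{fact}

\section{Computability of rotation sets}\label{sec:rot}

In this section and the next, $f$ and $\Phi$ are as in Section
\ref{sec:notation}. Let $\sigma$ be the support function of $\Rot(\Phi)$.
Since $0\le h_\mu(f)\le\htop$, we have
\begin{equation}\label{eq:sandwich}
\sigma(v)\le P(v)\le\sigma(v)+\htop\qquad\text{for all }v\in\bR^m.
\end{equation}
For $w\in\bR^m$, define
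\begin{equation}\label{eq:rho}
\rho(w)=\min_{\|u\|=1}\bigl(\sigma(u)-u\cdot w\bigr).
\end{equation}
Let $r\ge0$. At a unit vector $u$, the support functions of
$\overline B(w,r)$ and $\Rot(\Phi)+\overline B(0,r)$ equal $u\cdot w+r$ and
$\sigma(u)+r$, respectively. Hence, Fact \ref{fact:convex}(i) gives
\[
\overline B(w,r)\subset\Rot(\Phi)\iff\rho(w)\ge r,\qquad
\dist(w,\Rot(\Phi))\le r\iff\rho(w)\ge-r.
\]
Thus $\rho$ is the signed distance to the boundary. In particular,
$w\in\inn\Rot(\Phi)$ if and only if $\rho(w)>0$, and
$\dist(w,\Rot(\Phi))=\max\{0,-\rho(w)\}$.

\begin{theorem}\label{thm:rot}
If $P$ is computable, then so are $\rho$ and $\Rot(\Phi)$.
\end{theorem}

\begin{proof}
Applying Inequality \eqref{eq:sandwich} to $tv$, with $t>0$, gives
$|P(tv)/t-\sigma(v)|\le P(0)/t$. So $\sigma$ is computable. By Fact
\ref{fact:min}, $\rho$ is computable, and hence so is
$\dist(\cdot,\Rot(\Phi))$.

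Fix an integer $N\ge\|\Phi\|_\infty$, so that $\Rot(\Phi)\subset[-N,N]^m$.
Given a rational $\delta>0$, take a finite rational grid that comes within
$\delta$ of every point of this cube. Compute the distance from each grid
point to $\Rot(\Phi)$ with error at most $\delta$, and keep the point if the
result is at most $2\delta$. Every point that is kept lies within $3\delta$ of
$\Rot(\Phi)$, and every grid point within $\delta$ of $\Rot(\Phi)$ is kept.
The resulting set is therefore at Hausdorff distance at most $3\delta$ from
$\Rot(\Phi)$.
\end{proof}

\section{Computability of localized entropy}\label{sec:ent}

\subsection{Localized entropy as a minimum}
The map $\mu\mapsto h_\mu(f)$ is affine \cite[Theorem 8.1]{Wa}, and so is
$\rv$. It follows that $\cH:\Rot(\Phi)\to[0,\htop]$ is concave.

\begin{proposition}\label{prop:dual}
Let $w\in\inn\Rot(\Phi)$ and $R\ge\htop/\rho(w)$. Then
\[
\cH(w)=\min_{\|v\|\le R}\bigl(P(v)-v\cdot w\bigr).
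\]
\end{proposition}

\begin{proof}
Restricting the supremum in $P(v)$ to measures with $\rv(\mu)=w$ shows that
$P(v)-v\cdot w\ge\cH(w)$ for every $v$. Now let $v$ be the vector given by
Fact \ref{fact:convex}(ii) for $\cH$ and $w$. For every $\mu\in\cM$,
\[
h_\mu(f)+v\cdot\rv(\mu)\le\cH(\rv(\mu))+v\cdot\rv(\mu)\le\cH(w)+v\cdot w.
\]
Hence $P(v)-v\cdot w=\cH(w)$. Finally, $\|v\|\le R$, because \eqref{eq:rho}
and \eqref{eq:sandwich} give
\[
\|v\|\,\rho(w)\le\sigma(v)-v\cdot w\le P(v)-v\cdot w=\cH(w)\le\htop.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:cont}
The function $(\Phi,w)\mapsto\cH_\Phi(w)$ is locally Lipschitz on the set of
pairs with $w\in\inn\Rot(\Phi)$. More precisely, if $\rho_\Phi(w)>0$ and
$\delta=\|\Phi-\Psi\|_\infty+\|w-y\|\le\rho_\Phi(w)/2$, then
$y\in\inn\Rot(\Psi)$ and
\[
|\cH_\Phi(w)-\cH_\Psi(y)|\le\frac{2\htop}{\rho_\Phi(w)}\,\delta.
\]
\end{theorem}

\begin{proof}
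Replacing $(\Phi,w)$ by $(\Psi,y)$ changes each number $v\cdot(\rv(\mu)-w)$ by
at most $\delta\|v\|$. Taking suprema over $\mu$, we see that the same holds
for $\sigma(v)-v\cdot w$ and for $P(v)-v\cdot w$. Thus
$\rho_\Psi(y)\ge\rho_\Phi(w)/2$, and Proposition \ref{prop:dual} applies to
both pairs with $R=2\htop/\rho_\Phi(w)$. The two minima differ by at most
$R\delta$.
\end{proof}

\subsection{Computability at interior points}

\begin{theorem}\label{thm:ent}
If $P$ is computable, then $\cH$ is computable on $\inn\Rot(\Phi)$.
\end{theorem}

\begin{proof}
Suppose that an oracle for $w\in\inn\Rot(\Phi)$ is given. For $R=1,2,\dots$,
use Theorem \ref{thm:rot} to compute $R\rho(w)-P(0)$ with error at most $1$,
and stop when the result exceeds $1$. This happens eventually because
$\rho(w)>0$, and then $R>\htop/\rho(w)$. Now compute the minimum in
Proposition \ref{prop:dual} by Fact \ref{fact:min}.
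\end{proof}

The next statement contains \cite[Theorem 4.10]{BSW}. That theorem assumes, in
addition, that the entropy map is upper semi-continuous, that the equilibrium
states are unique, and that a computable lower bound for $\rho$ is supplied.

\begin{corollary}\label{cor:BSW}
Let $\Phi_n\in C(X,\bR^m)$ satisfy $\|\Phi_n-\Phi\|_\infty<\epsilon_n$, where
$(\epsilon_n)_n$ is a computable sequence tending to $0$. For all $v$ and $n$,
let $\mu_{v,n}$ be an equilibrium state of $v\cdot\Phi_n$. Assume that
$(v,n)\mapsto h_{\mu_{v,n}}(f)$ and $(v,n)\mapsto\rv(\mu_{v,n})$ are
computable, where $\rv$ stands either for $\rv_{\Phi_n}$ or for $\rv_\Phi$.
Then $\Rot(\Phi)$ is computable, and $\cH_\Phi$ is computable on
$\inn\Rot(\Phi)$.
\end{corollary}

\begin{proof}
We have $P_{\Phi_n}(v)=h_{\mu_{v,n}}(f)+v\cdot\rv_{\Phi_n}(\mu_{v,n})$.
Replacing $\Phi_n$ by $\Phi$ changes each $v\cdot\rv(\mu)$, and hence $P(v)$,
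by at most $\epsilon_n\|v\|$. For either meaning of $\rv$, the number
$h_{\mu_{v,n}}(f)+v\cdot\rv(\mu_{v,n})$ is therefore within
$2\epsilon_n\|v\|$ of $P_\Phi(v)$. We can search for an $n$ that makes this
error as small as required. So $P_\Phi$ is computable, and Theorems
\ref{thm:rot} and \ref{thm:ent} apply.
\end{proof}

\section{Computability for shift maps}\label{sec:shift}

\subsection{Shift maps and potentials}
Let $\cA=\{0,\dots,d-1\}$ and let $A$ be a $d\times d$ matrix with entries in
$\{0,1\}$. A finite or infinite word $\tau$ over $\cA$ is \emph{admissible} if
$A_{\tau_i,\tau_{i+1}}=1$ for all consecutive positions. The \emph{subshift of
finite type} defined by $A$ is the left shift $f$ on the set $X$ of admissible
sequences $(x_1,x_2,\dots)$, which we assume to be nonempty. We write
$\cC(\tau)$ for the set of points of $X$ that begin with $\tau$.

A potential $\Phi:X\to\bR^m$ is \emph{computable} if a Turing machine that can
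query the symbols of $x\in X$ approximates $\Phi(x)$ to any requested
accuracy. For computable $\theta\in(0,1)$, this is the same as computability
with respect to the metric $d_\theta(x,y)=\theta^{\min\{k:\,x_k\ne y_k\}}$
used in \cite{BSW}. The following lemma is the usual effective form of uniform
continuity.

\begin{lemma}\label{lem:table}
Let $\Phi$ be computable. Given a rational $\epsilon>0$, one can compute
$k\ge2$ and vectors $q_\tau\in\bQ^m$, for $\tau\in\cA^k$, such that
$\|\Phi(x)-q_\tau\|<\epsilon$ whenever $x\in\cC(\tau)$.
\end{lemma}

\begin{proof}
Run the machine for $\Phi$ at accuracy $\epsilon$, answering its queries from
an admissible word $\tau$ of length $k$. Call $\tau$ \emph{good} if the
machine halts within $k$ steps and queries no position beyond $k$. This
property is decidable, and it passes to admissible extensions of $\tau$. If
there were admissible words of every length that are not good, K\"onig's lemma
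would give a point $x\in X$ with no good prefix, and the machine would not
halt on $x$. So we can search for a $k\ge2$ such that all admissible words of
length $k$ are good. Let $q_\tau$ be the output on $\tau$, and let $q_\tau=0$
if $\tau$ is not admissible.
\end{proof}

\subsection{Distributions of words}
Fix $k\ge2$. Let $Q_k$ be the set of probability vectors $p$ on $\cA^k$ that
vanish on non-admissible words and satisfy
\begin{equation}\label{eq:balance}
\sum_{a\in\cA}p(a\alpha)=\sum_{a\in\cA}p(\alpha a)
\qquad\text{for all }\alpha\in\cA^{k-1}.
\end{equation}
This is a polytope with rational data. We denote the common value in Equation
\eqref{eq:balance} by $\bar p(\alpha)$. With $\eta(t)=-t\log t$ and
$\eta(0)=0$, set
\[
g(p)=\sum_{\tau\in\cA^k}\eta(p(\tau))
-\sum_{\alpha\in\cA^{k-1}}\eta(\bar p(\alpha)).
\]
If $(x_1,\dots,x_k)$ has distribution $p$, then $g(p)$ is the conditional
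entropy of $x_k$ given $x_1,\dots,x_{k-1}$. Recall that, for $\mu\in\cM$,
\begin{equation}\label{eq:rate}
H_\mu(x_n\mid x_1,\dots,x_{n-1})\searrow h_\mu(f)\qquad\text{as }n\to\infty,
\end{equation}
see \cite[Chapter 4]{Wa} or \cite[Section 4.2]{CT}. We write
$p_\mu(\tau)=\mu(\cC(\tau))$ for $\tau\in\cA^k$.

\begin{lemma}\label{lem:markov}
Every $\mu\in\cM$ satisfies $p_\mu\in Q_k$ and $h_\mu(f)\le g(p_\mu)$.
Conversely, for every $p\in Q_k$, there is $\mu\in\cM$ with $p_\mu=p$ and
$h_\mu(f)=g(p)$.
\end{lemma}

\begin{proof}
The first statement follows from invariance and \eqref{eq:rate}. For the
second, draw the first $k-1$ symbols according to $\bar p$. Whenever the last
$k-1$ symbols form the word $\alpha$, append the symbol $a$ with probability
$p(\alpha a)/\bar p(\alpha)$. By Equation \eqref{eq:balance}, the distribution
$\bar p$ is stationary for this Markov chain. In particular, words with
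$\bar p(\alpha)=0$ almost surely never occur, and every block of $k$
consecutive symbols has distribution $p$. The law $\mu$ of the sequence is
thus an invariant measure on $X$ with $p_\mu=p$. By the Markov property, the
conditional entropy in \eqref{eq:rate} equals $g(p)$ for all $n\ge k$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $f:X\to X$ be a subshift of finite type and let $\Phi:X\to\bR^m$ be
computable. Then $\Rot(\Phi)$ is computable, and $\cH$ is computable on
$\inn\Rot(\Phi)$.
\end{theorem}

\begin{proof}
Given $\epsilon$, compute $k$ and $(q_\tau)$ as in Lemma \ref{lem:table}. Then
$\|\rv(\mu)-\sum_\tau p_\mu(\tau)q_\tau\|\le\epsilon$ for every $\mu\in\cM$.
Together with Lemma \ref{lem:markov}, this gives
\[
\Bigl|P(v)-\max_{p\in Q_k}\Bigl(g(p)+\sum_{\tau\in\cA^k}p(\tau)\,v\cdot
q_\tau\Bigr)\Bigr|\le\epsilon\|v\|.
\]
The maximum can be computed by Fact \ref{fact:min}, and $\epsilon$ is at our
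disposal. Hence $P$ is computable, and Theorems \ref{thm:rot} and
\ref{thm:ent} apply.
\end{proof}

\begin{remark}
The proof also works for two-sided shifts. In Lemma \ref{lem:table}, use words
centered at the origin. By invariance, their distribution is again $p_\mu$.
\end{remark}

\section{Entropy at boundary points}\label{sec:boundary}

We close by showing that Theorem \ref{thm:cont} does not extend to the
boundary. Following \cite{BSW}, let $h^l_\Psi(w,r)$ and $h^u_\Psi(w,r)$ be the
infimum and the supremum of $\cH_\Psi$ over $\overline B(w,r)\cap\Rot(\Psi)$.
A boundary point of a planar convex set is \emph{smooth} if only one
supporting line passes through it.

\begin{example}\label{ex}
Let $X$ be the full shift on $\{0,1,2,3\}$. Let $U_0$ be the set of points for
which exactly one of $x_1,x_2$ lies in $\{0,1\}$. For $k\ge1$, let $U_k$ be
the union of the cylinders $\cC(2^a32^k3)$ with $0\le a\le k$, where exponents
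denote repetition. These sets are open, closed and pairwise disjoint. Put
$z_k=((-2)^{-k},4^{-k})$ and
\[
\Phi=\sum_{k=0}^\infty z_k\one_{U_k},\qquad
\Phi_n=\sum_{k=0}^n z_k\one_{U_k}+(0,2^{-n})\one_{\{x_1\ne0\}}.
\]
Each $\Phi_n$ is locally constant, and
$\|\Phi-\Phi_n\|_\infty\le\|z_{n+1}\|+2^{-n}<\epsilon_n$, where
$\epsilon_n=2^{1-n}$. In particular, $\Phi$ is continuous and computable.
\end{example}

\begin{theorem}\label{thm:boundary}
In Example \ref{ex}, $\partial\Rot(\Phi)$ is an infinite polygon with a smooth
exposed point at the origin. Moreover, $\cH_{\Phi_n}(0)=0$ for all $n$, and
\[
0=\lim_{n\to\infty}h^l_{\Phi_n}(0,\epsilon_n)<\cH_\Phi(0)
=\lim_{n\to\infty}h^u_{\Phi_n}(0,\epsilon_n)=\log2.
\]
\end{theorem}

\begin{proof}
The potential $\Phi$ equals $0$, $z_0$ and $z_k$ on the periodic orbits of
$0^\infty$, $(02)^\infty$ and $(2^k3)^\infty$, respectively. So $\Rot(\Phi)$
is the convex hull of the compact set $\Phi(X)=\{0,z_0,z_1,\dots\}$. The
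points $z_k$ lie on the parabola $\{(t,t^2):t\in\bR\}$ and converge to $0$
from both sides. Hence they are the vertices of an infinite polygon. The
horizontal axis is the only supporting line at $0$, and it meets $\Rot(\Phi)$
nowhere else.

The second coordinate of $\Phi_n$ is nonnegative, and it is positive where
$x_1\ne0$. So the Dirac measure at $0^\infty$ is the only invariant measure
with $\rv_{\Phi_n}(\mu)=0$. This gives
$\cH_{\Phi_n}(0)=h^l_{\Phi_n}(0,\epsilon_n)=0$.

The symbol $x_2$ is determined by $x_1$, the parity of $x_2$, and whether
$x\in U_0$. Therefore, with $s=\mu(U_0)$,
\[
h_\mu(f)\le H_\mu(x_2\mid x_1)\le\log2+\eta(s)+\eta(1-s).
\]
The second coordinates of $\Phi$ and $\Phi_n$ are at least $\one_{U_0}$. Thus
$s=0$ if $\rv_\Phi(\mu)=0$, and $s\le\epsilon_n$ if
$\|\rv_{\Phi_n}(\mu)\|\le\epsilon_n$. It follows that $\cH_\Phi(0)\le\log2$
and $\limsup_n h^u_{\Phi_n}(0,\epsilon_n)\le\log2$. The matching lower bounds
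come from the uniform Bernoulli measure $\beta$ on $\{0,1\}^\bN$, which has
entropy $\log2$ and satisfies $\rv_\Phi(\beta)=0$ and
$\|\rv_{\Phi_n}(\beta)\|<\epsilon_n$.
\end{proof}

\end{document}
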